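\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[bookmarks,colorlinks=false]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Cx}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Teich}{\mathcal T}
\newcommand{\Lq}{\mathscr L}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\Gev}{\mathcal G}
\newcommand{\OG}{\mathcal{OG}'}
\newcommand{\HC}{\boldsymbol\nabla}
\newcommand{\HW}{\tilde{\boldsymbol\nabla}}
\newcommand{\ntr}{\nabla^{\mathrm{Tr}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
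\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Regularity and holomorphic factorisation\\ for the Hitchin-Witten connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smooth projectively parallel sections of the Hitchin-Witten connection of $\SL(2,\Cx)$-Chern-Simons theory in higher genus.
At every level $t=k+is$ the only one is zero, even over a small open subset of Teichm\"uller space, although the connection is projectively flat.
This follows from a holomorphic factorisation theorem at arbitrary complex levels: non-zero smooth solutions exist only when both chiral levels are non-negative integers, and they are then finite sums of products of conformal blocks and conjugate conformal blocks.
We also show that a non-zero square-integrable solution must be singular along a whole component of the wobbly divisor and, in odd degree, that no non-zero smoothing operator is parallel.
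\end{abstract}

\tableofcontents

\section{Introduction}

In $\SU(n)$-Chern-Simons theory, the states of a closed, oriented surface $\Sigma$ of genus $g\ge2$ are obtained in two steps.
First, each point $\sigma$ of the Teichm\"uller space $\Teich$ makes the moduli space of flat connections into a K\"ahler manifold, and one takes the holomorphic sections of the $k$-th power of the Chern-Simons line bundle $\Lq$.
These form the Verlinde bundle $H^{(k)}\to\Teich$.
Second, the parameter $\sigma$ is eliminated by passing to the projectively parallel sections of the Hitchin connection $\HC$ \cite{Hit90,ADPW91,And12}.
As $\HC$ is projectively flat and $H^{(k)}$ has finite rank, every vector extends to such a section.

Witten~\cite{Wit91} proposed the same scheme for $\SL(n,\Cx)$, with all smooth sections of $\Lq^k$ in place of the holomorphic ones.
The relevant connection $\HW$ depends on a level $t=k+is$.
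Andersen and Gammelgaard~\cite{AG14} constructed it rigorously and proved it projectively flat, with a view to obtaining representations of the mapping class group.
In genus $1$ this programme works: Witten trivialised $\HW$ by an exponential of the Laplacian, which preserves smooth sections, and the resulting theory is studied in~\cite{AMa16,AMR}.
In higher genus, Andersen and Malus\`a~\cite{AM19} expanded the connection in powers of $s^{-1}$, and showed that the equation for parallel operators meets no local obstruction at any order.

However, the fibre now has infinite dimension and the connection form consists of second-order differential operators, so flatness does not guarantee that parallel sections exist.
The purpose of this paper is to find all the smooth ones for the group $\SL(2,\Cx)$.

Let $d\in\{0,1\}$, and let $\M$ be the moduli space of irreducible flat $\SU(2)$-connections with holonomy $(-1)^d$ around a puncture of $\Sigma$.
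As in~\cite{AM19}, we exclude the case $(g,d)=(2,0)$ and put $\lambda=2\gcd(2,d)$.
By a \emph{level} we mean a pair of non-zero complex numbers $(t,\tilde t)$ such that $k=(t+\tilde t)/2$ is an integer.
In the notation recalled in Section~\ref{sec:HW}, the Hitchin-Witten connection on $C^\infty(\M,\Lq^k)\times\Teich\to\Teich$ is
\begin{equation}\label{eq:HW}
\HW=\ntr+\frac1{2t}\,b-\frac1{2\tilde t}\,\bar b+\mathrm d_\Teich F ,
\end{equation}
and its curvature $F_{\HW}$ is a scalar $2$-form on $\Teich$.
The levels considered in~\cite{AG14,AM19} satisfy $\tilde t=\bar t$; we call all such levels \emph{unitary}.

\begin{Definition}
A \emph{state} over an open set $U\subseteq\Teich$ is a distributional section $\psi$ of $\Lq^k$ on $\M\times U$ such that $\HW\psi=\alpha\otimes\psi$, where $\alpha$ is a smooth complex $1$-form on $U$ with $\mathrm d\alpha=F_{\HW}$.
\end{Definition}

For smooth $\psi$ the condition on $\mathrm d\alpha$ is automatic wherever $\psi(\cdot,\sigma)\neq0$.
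Smooth states are therefore the usual projectively parallel sections.
Our first result is that the situation in higher genus is the opposite of that in genus $1$.

\begin{Theorem}\label{thm:none}
At every unitary level, every smooth state over an open subset of $\Teich$ is zero.
\end{Theorem}

Thus no non-zero section of $\Lq^k$ extends to a smooth projectively parallel family, and $\HW$ has no local trivialisation preserving smooth sections.
The expansion in $s^{-1}$ does not detect this: by flatness and the Poincar\'e lemma, every smooth initial datum extends to a formal solution.

We deduce Theorem~\ref{thm:none} from a classification valid at all levels.
Define the \emph{chiral levels} $a$ and $\tilde a$ by
\begin{equation*}
t=2a+\lambda ,\qquad -\tilde t=2\tilde a+\lambda ,\qquad\text{so that } a-\tilde a=k .
\end{equation*}
When they are integers, the Hermitian structure pairs a section $s$ of $\Lq^a$ and a section $s'$ of $\Lq^{\tilde a}$ into a section $\langle s,s'\rangle$ of $\Lq^k$.

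\begin{Theorem}\label{thm:fact}
If $a$ and $\tilde a$ are non-negative integers, the pairing embeds
\begin{equation*}
H^{(a)}\otimes\overline{H^{(\tilde a)}}\longrightarrow C^\infty(\M,\Lq^k)\times\Teich
\end{equation*}
and takes the product of the two Hitchin connections to $\HW$.
Every smooth state, over any open subset of $\Teich$, takes values in this sub-bundle.
At all other levels every smooth state is zero.
\end{Theorem}

At a unitary level $\re(a+\tilde a)=-\lambda<0$, so Theorem~\ref{thm:none} follows at once.

The equations for a state are the holomorphic and anti-holomorphic Knizhnik-Zamolodchikov-Bernard (KZB) equations.
It is well known in physics that the partition function of the compact Wess-Zumino-Witten model is a finite sesquilinear combination of conformal blocks~\cite{Wit92}.
Theorem~\ref{thm:fact} says that this holomorphic factorisation, and the integrality of the levels, follow from the KZB equations and smoothness alone.

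Any Hilbert space of solutions at a unitary level must therefore consist of singular sections, and we can say where singularities have to occur.
For fixed $\sigma$, the points of $\M$ are stable bundles of rank $2$.
Those which carry a non-zero nilpotent Higgs field form a hypersurface $\W_\sigma$, called the wobbly divisor~\cite{Lau88,PP}.

\begin{Theorem}\label{thm:sing}
Let $\psi$ be a locally integrable state over $U$, at a unitary level.
\begin{enumerate}
\item If $\psi$ vanishes on a non-empty open set $D\times U'\subseteq\M\times U$, then it vanishes on $\M\times U'$.
\item Let $\sigma\in U$ lie outside a certain set of measure zero, which depends on neither $\psi$ nor the level.
Then either $\psi$ vanishes over a neighbourhood of $\sigma$, or its singular support contains $\W'\times\{\sigma\}$ for some irreducible component $\W'$ of $\W_\sigma$.
\end{enumerate}
\end{Theorem}

For parallel operators, which are the subject of~\cite{AM19}, we obtain a uniqueness statement at finite level.

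\begin{Theorem}\label{thm:op}
Let $d=1$, so that $\M$ is compact, and let the level be unitary.
A family of operators which commutes with $\HW$ and has a smooth kernel on $\M\times\M\times U$ is zero.
Hence a parallel operator is determined by its class modulo smoothing operators.
\end{Theorem}

The idea of the proof is to treat a point of $\M$ and its conjugate as independent variables.
Away from the wobbly divisor, every state continues analytically in both of them, provided that it is regarded as an ultradistribution in $\sigma$.
At a general point of the divisor one of the equations is Fuchsian, and smoothness forces the local monodromy to be trivial.
A smooth state then extends to the whole product, where Liouville's theorem applies.

Several ingredients have precedents.
At the critical level, the eigenvalue equations of the quantum Hitchin system define a local system of finite rank away from the wobbly divisor~\cite{Lau88,BD}, whose single-valued solutions are studied in~\cite{Tes17,EFK}.
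At other levels, operator-valued monodromy appears in the physics literature in~\cite{Tes10}, and Gaiotto and Teschner~\cite{GT24} describe the states of complex Chern-Simons theory as single-valued solutions of the KZB equations.
Our local analysis is in the tradition of the theory of Fuchsian equations of Baouendi-Goulaouic~\cite{BG73} and Tahara~\cite{Tah79}.
Its conclusion resembles the analytic hypoellipticity of Keldysh operators~\cite{Zui,GZ21}.
We give direct proofs of the statements of this kind that we need.

We do not construct singular states, and our results do not exclude a unitary parallel transport on square-integrable sections.
The argument is also specific to rank $2$, since it uses that a traceless Higgs field with $\tr\Phi^2=0$ is nilpotent.

\subsection*{Plan of the exposition}

In Section~\ref{sec:HW} we recall the connection and rewrite it as a pair of heat equations, one with holomorphic and one with anti-holomorphic coefficients.

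Section~\ref{sec:meaning} explains in what sense states are continued analytically.

The analytic core of the paper is Section~\ref{sec:heat}, where we prove a Liouville theorem for general systems of heat equations.

In Section~\ref{sec:rank2} we check its hypotheses for the moduli spaces of rank $2$, and prove Theorems~\ref{thm:fact}, \ref{thm:sing} and~\ref{thm:op}.

The Appendix contains an estimate for Fuchsian equations.

\section{The Hitchin-Witten connection in holomorphic coordinates}\label{sec:HW}

We follow the conventions of~\cite{AG14}, and use these standard facts~\cite{Hit90,DN89}.

The family $J$ of complex structures makes $\M\times\Teich$ a complex manifold.
Over a small ball $U\subseteq\Teich$, this is the relative moduli space of stable bundles of rank $2$ with determinant $\Lambda$, a line bundle of degree $d$ on the universal curve.
Holomorphic coordinates of the form $(x,\sigma)$ will be called \emph{fibred}.
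The pull-back of the symplectic form $\omega$ has type $(1,1)$.
Hence the pull-back of $\Lq$ is a Hermitian holomorphic line bundle with curvature $-i\omega$, whose Chern connection is the pre-quantum connection $\nabla$ along $\M$ and the trivial connection $\ntr$ along $\Teich$.

Each fibre $\M_\sigma$ is simply connected, has only constant holomorphic functions, and has Picard group generated by the ample bundle $\Lq$.
Its cotangent vectors at $E$ are the Higgs fields $\Phi\in H^0(\End_0E\otimes K_\sigma)$, where $K_\sigma$ is the canonical bundle of the curve.
For a vector $V$ on $\Teich$ with $(1,0)$-part $V'$, a symmetric tensor $G(V)$ is defined by $V'[J]=G(V)\cdot\omega$.
If the Beltrami differential $\mu$ represents $V'$ then, up to a fixed non-zero factor,
\begin{equation}\label{eq:G}
G(V)(\Phi,\Phi)=\int_\Sigma\mu\tr\Phi^2 .
\end{equation}
In particular $G(V)$ is holomorphic on $\M\times U$ when $V$ is a holomorphic vector field.

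The Ricci potential $F$ is a real function such that the Ricci form is $\lambda\omega+2i\partial\bar\partial F$.
The operators in~\eqref{eq:HW} are
\begin{align*}
b(V)&=\Delta_{G(V)}+2\nabla_{G(V)\cdot\mathrm dF}-2\lambda V'[F] ,\\
\bar b(V)&=\Delta_{\bar G(V)}+2\nabla_{\bar G(V)\cdot\mathrm dF}-2\lambda V''[F] ,
\end{align*}
where $\Delta_G=\nabla_jG^{jl}\nabla_l$.
By~\cite{AG14}, the curvature of $\HW$ is a scalar $2$-form on $\Teich$ at every unitary level with $k>0$.
In a local frame its coefficients are Laurent polynomials in $t$ and $\tilde t$, so the same holds at all levels.
Adding a function of $\sigma$ to $F$ changes $\HW$ by a scalar $1$-form, and does not affect the notion of state.

\begin{Proposition}\label{prop:hol}
Over a small ball $U$, the potential $F$ can be normalised so that the following holds.
Let $e$ be a local holomorphic frame of $\Lq$ on $\M\times U$, and represent a section $\psi$ of $\Lq^k$ by the function
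\begin{equation}\label{eq:f}
f=|e|^{-2\tilde a}\,\psi/e^k .
\end{equation}
For $V=\partial/\partial\sigma^i$, the operator $2t\HW_V$ acts on $f$ as a holomorphic second-order differential operator $Q_i$ on $\M\times U$, with principal symbol $G_i=G(V)$.
Likewise $-2\tilde t\,\HW_{\bar V}$ acts as an anti-holomorphic operator $\tilde Q_i$, with principal symbol $\bar G_i$.
\end{Proposition}

\begin{proof}
Let $\mathcal K$ be the relative canonical bundle.
The metric $e^{-2F}|\cdot|^2$ on $\mathcal K\otimes\Lq^\lambda$ is flat along the fibres.
Hence this bundle has a smooth section $\kappa$, holomorphic along the fibres, with $|\kappa|=e^F$.
The form $\bar\partial\kappa/\kappa$ is $\bar\partial$-closed and vanishes on the fibres.
Its coefficients are therefore holomorphic, hence constant, along the fibres, and it has a $\bar\partial$-primitive on $U$.
After rescaling $\kappa$ and changing $F$ accordingly, $\kappa$ is holomorphic on $\M\times U$.

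Dividing $e$ by a holomorphic unit $z$ multiplies $f$ by $z^a\bar z^{\tilde a}$, so it suffices to treat one frame.
Take fibred coordinates, choose $e$ with $\kappa=\mathrm dx^1\wedge\dots\wedge\mathrm dx^{3g-3}\otimes e^\lambda$, and write $|e|^2=\exp(-\varphi)$.
Subscripts on $\varphi$ denote derivatives.
Then $\omega=i\partial\bar\partial\varphi$ and, up to an additive constant,
\begin{equation}\label{eq:det}
\log\det(\varphi_{j\bar l})=-\lambda\varphi-2F .
\end{equation}
Regarded as a vector field on the product $\M\times U$, the field $V$ reads $\partial_{\sigma^i}+X^j\partial_j$, with $X^j=V[x^j]$.
Write $G=G_i$.
Differentiating $\mathrm dx^j\circ J=i\,\mathrm dx^j$ along $V$ gives
\begin{equation*}
\bar\partial_lX^j=\tfrac12G^{jr}\varphi_{r\bar l} .
\end{equation*}
Let $W$ be any coordinate field on $U$.
Since $V$ and $\bar W$ commute and lie in the kernel of $\omega$, we have $V[\varphi_{\bar l}]=0$, and $\bar W$ annihilates $X^j$, $\varphi_j$ and $\varphi_{\sigma^i}$.
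It follows that
\begin{equation*}
Y^j=X^j-\tfrac12G^{jl}\varphi_l\qquad\text{and}\qquad\eta=V[\varphi]-\tfrac14G^{jl}\varphi_j\varphi_l
\end{equation*}
are annihilated by all $\bar\partial_l$ and all $\bar W$, so they are holomorphic.
Moreover $V$ preserves the symplectic volume, which by~\eqref{eq:det} means that
\begin{equation*}
2V[F]=\partial_jX^j-\lambda V[\varphi] .
\end{equation*}

The substitution~\eqref{eq:f} turns the Chern connection of $\Lq^k$ into $\mathrm d-a\,\partial\varphi-\tilde a\,\bar\partial\varphi$.
Using~\eqref{eq:det} and $2t-2\lambda=4a$, we find that $2t\HW_V$ acts on $f$ as
\begin{equation}\label{eq:Q}
Q_i=2t\bigl(V-aV[\varphi]\bigr)+4aV[F]+\bigl(\partial_j-(a+\lambda)\varphi_j\bigr)\circ G^{jl}\bigl(\partial_l-a\varphi_l\bigr) .
\end{equation}
Substitute the expressions for $V[F]$, $X^j$ and $V[\varphi]$.
Since $t=2a+\lambda$, all terms containing $\varphi$ cancel, leaving
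\begin{equation*}
Q_i=2t\bigl(\partial_{\sigma^i}+Y^j\partial_j\bigr)+\partial_j\circ G^{jl}\partial_l+2a\,(\partial_jY^j)-4a(a+\lambda)\eta .
\end{equation*}
The conjugate computation, with $(-\tilde t,\tilde a)$ in place of $(t,a)$, gives $\tilde Q_i$.
\end{proof}

With this normalisation $F_{\HW}$ is real-analytic, so it has a real-analytic primitive on $U$.
After multiplying a state by a nowhere vanishing smooth function of $\sigma$, we may and shall assume that $\alpha=\alpha_i\,\mathrm d\sigma^i+\tilde\alpha_i\,\mathrm d\bar\sigma^i$ is real-analytic.
The equations for a state then read
\begin{equation}\label{eq:KZB}
(Q_i-2t\alpha_i)f=0 ,\qquad(\tilde Q_i+2\tilde t\tilde\alpha_i)f=0 .
\end{equation}

Suppose that $a$ and $\tilde a$ are non-negative integers.
The Hitchin connection at level $a$ is $\HC=\ntr+b/(4a+2\lambda)+\partial_\Teich F$, so that $2t\HC_V$ is given in the frame $e^a$ by the same formula~\eqref{eq:Q}.
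If $s=pe^a$ and $s'=p'e^{\tilde a}$ are holomorphic along the fibres, then $\langle s,s'\rangle$ is represented by $f=p\,\overline{p'}$.
Applying $Q_i$ and $\tilde Q_i$ to this product, we obtain
\begin{equation}\label{eq:Leibniz}
\HW\langle s,s'\rangle=\langle\HC s,s'\rangle+\langle s,\HC s'\rangle .
\end{equation}

\section{Meaning of the analytic continuation}\label{sec:meaning}

A solution of $\partial_x^2f=\partial_\sigma f$ is continued in $x$ by operators such as $\cosh(x\sqrt{\partial_\sigma})$, which have infinite order in $\sigma$.
They act on Gevrey ultradistributions of any index less than $2$, and we shall use the index $3/2$.
We refer to~\cite{Kom73} for the elementary theory.

For a smooth, compactly supported function $\chi$ on an open subset $U$ of a Euclidean space, put
\begin{equation*}
\|\chi\|_h=\sum_\beta h^{|\beta|}\,\beta!^{-3/2}\sup|\partial^\beta\chi| .
\end{equation*}
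We call $\chi$ a test function if this is finite for some $h>0$.
The space $\Gev'(U)$ of ultradistributions consists of the linear functionals $T$ on test functions for which
\begin{equation*}
|T|_{K,h}=\sup\bigl\{|\langle T,\chi\rangle|:\operatorname{supp}\chi\subseteq K,\ \|\chi\|_h\le1\bigr\}
\end{equation*}
is finite for all compact $K\subseteq U$ and all $h>0$.
Ultradistributions form a sheaf which contains the distributions and is invariant under real-analytic changes of variables.
Let $c$ be real-analytic, $\partial$ a coordinate derivative, and let $h<h'$ range over a compact subset of $(0,\infty)$.
The Leibniz rule and the bound $\sup_ll^{3/2}(h/h')^l\le C(h'-h)^{-3/2}$ give
\begin{equation}\label{eq:gevrey}
|cT|_{K,h}\le C|T|_{K,h} ,\qquad|\partial T|_{K,h'}\le C(h'-h)^{-3/2}|T|_{K,h} .
\end{equation}

\begin{Definition}
We denote by $\OG$ the sheaf of ultradistributions on $\Cx^m\times U$ which satisfy the Cauchy-Riemann equations along $\Cx^m$.
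For $\sigma_0\in U$, we denote by $\OG_{\sigma_0}$ its sheaf-theoretic restriction to $\Cx^m\times\{\sigma_0\}$.
\end{Definition}

A section on a product $D\times U'$ is the same as a map $T\colon D\to\Gev'(U')$ such that $\langle T,\chi\rangle$ is holomorphic for each test function $\chi$.
The values of this map are recovered by the mean value formula, with a radial test function as the weight, and it is holomorphic for every seminorm $|\cdot|_{K,h}$.
Cauchy's formula and the identity theorem therefore hold.
The identity theorem passes to $\OG_{\sigma_0}$, and so does the following classical extension theorem.

\begin{Lemma}\label{lem:hartogs}
Let $Z\subsetneq\Cx^m$ be an algebraic set and $T$ a section of $\OG_{\sigma_0}$ on its complement.
If every component of $Z$ of codimension $1$ contains a point across which $T$ extends, then $T$ extends to $\Cx^m$.
\end{Lemma}

\begin{proof}
Near a compact Hartogs figure, a section is defined over a single neighbourhood of $\sigma_0$, and Cauchy's formula extends it to the corresponding polydisc.
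For $T$, the extension agrees with $T$ off $Z$, because the complement of $Z$ in a polydisc is connected.
Consequently, in the smooth part of $Z$ of codimension $1$, the points across which $T$ extends form an open and closed set.
By hypothesis this set is everything.
The rest of $Z$ has codimension at least $2$, and Hartogs figures remove it one stratum at a time.
\end{proof}

We apply these notions to the \emph{doubled space} $\Cx^n\times\Cx^n\times U$, with coordinates $(x,y,\sigma)$.
It contains $\Cx^n\times U$ as the \emph{diagonal} $y=\bar x$.
A fibred change of coordinates $x\mapsto x'(x,\sigma)$ extends to it by $y\mapsto\overline{x'(\bar y,\sigma)}$, and preserves $\OG$.

A section $T$ of $\OG$ has a restriction $T(x,\bar x)$ to the diagonal, which determines it near the diagonal.
Restriction commutes with fibred changes of coordinates.
Indeed, this is clear for smooth $T$, every $T$ is locally a weak limit of smooth sections by convolution in $\sigma$, and restriction is weakly continuous by the mean value formula.

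\section{A Liouville theorem for systems of heat equations}\label{sec:heat}

In this section $U$ is a ball in a complex vector space and $\A\subseteq\Cx^n\times U$ is open.
Let $\mathcal D$ be the sheaf of differential operators in $\partial_j=\partial/\partial x^j$ and $\partial/\partial\sigma^i$ whose coefficients are real-analytic and holomorphic in $x$.
A \emph{heat operator} with symbol $G$ is an operator $G^{jl}\partial_j\partial_l+P'$, where $G$ is holomorphic and $P'\in\mathcal D$ has order at most $1$.
This notion is invariant under fibred changes of coordinates.

\begin{Definition}
A \emph{heat system} on $\A$ consists of two sheaves of left ideals $\I,\I'\subseteq\mathcal D$ and a closed set $\mathcal Z\subseteq\Cx^n\times U$ containing the complement of $\A$, subject to two conditions.
\begin{enumerate}
\item Locally, $\I$ and $\I'$ are generated by finitely many heat operators $P_i$ and $P_i'$ with the same symbols $G_i$.
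\item At each point outside $\mathcal Z$, the quadratic forms $G_i$ have no common zero other than $0$. We call such points \emph{regular}.
\end{enumerate}
A point of $\mathcal Z\cap\A$ is \emph{Fuchsian} if near it there are fibred coordinates $(u,w,\sigma)$, with $u\in\Cx$ and $\mathcal Z=\{u=0\}$, and a holomorphic linear combination $G$ of the $G_i$ such that $G^{uu}=u$ and $u$ divides each $G^{uw^j}$.
\end{Definition}

A \emph{solution} is a distribution $f$ on $\A$ with $\I f=0$ and $\I'\bar f=0$.
A \emph{doubled solution} is a local section of $\OG$ on the doubled space which is annihilated by $\I$, acting in $(x,\sigma)$, and by the conjugate of $\I'$, acting in $(y,\sigma)$ with $y$ in place of $\bar x$.

\subsection{Continuation at regular points}

\begin{Proposition}\label{prop:cont}
Suppose that $(x_0,\sigma_0)$ and $(\bar y_0,\sigma_0)$ are regular.
\begin{enumerate}
\item Let $D$ be a small polydisc centred at $(x_0,y_0)$, and $U'$ any open subset of a small neighbourhood of $\sigma_0$.
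If $D'\subseteq D$ is non-empty, open and connected, every doubled solution on $D'\times U'$ extends uniquely to $D\times U'$.
\item Near $(x_0,\sigma_0)$, every solution is the restriction to the diagonal of a unique germ of doubled solution.
\end{enumerate}
\end{Proposition}

\begin{proof}
By the Nullstellensatz, for some $q\ge2$ every monomial $\xi^\beta$ of degree $q$ is a combination of the $G_i(\xi,\xi)$ at $(x_0,\sigma_0)$, with coefficients of degree $q-2$ in $\xi$.
Surjectivity of a linear map is an open condition, so this holds nearby, holomorphically in $(x,\sigma)$.
Hence, for $|\beta|=q$,
\begin{equation*}
\partial_x^\beta\equiv\sum_{|\beta'|\le q-1}c_{\beta\beta'}\,\partial_x^{\beta'}+\sum_{|\beta'|\le q-2}v_{\beta\beta'}\,\partial_x^{\beta'}\pmod\I ,
\end{equation*}
where the $c_{\beta\beta'}$ are functions and the $v_{\beta\beta'}$ are vector fields along $U$.
The same holds in $y$, and we may use the same $q$.
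For a doubled solution $T$, the vector $\Psi=(\partial_x^\beta\partial_y^{\tilde\beta}T)_{|\beta|,|\tilde\beta|<q}$ therefore satisfies
\begin{equation}\label{eq:system}
\partial_{x^j}\Psi=(A_j+B_j)\Psi ,\qquad\partial_{y^j}\Psi=(\tilde A_j+\tilde B_j)\Psi .
\end{equation}
Here $A_j,\tilde A_j$ are matrices of functions and $B_j,\tilde B_j$ are matrices of vector fields along $U$.
The matrices without a tilde act only on the index $\beta$, the others only on $\tilde\beta$.
Moreover $B_j$ uses only the components with $|\beta|\le q-2$ and produces only components with $|\beta|=q-1$, and similarly for $\tilde B_j$.

In a non-zero product of these matrices, any two $B$'s are thus separated by an $A$, and any two $\tilde B$'s by an $\tilde A$.
A product of length $l$ then contains at most $l/2+1$ derivatives.
Dividing $[h/2,h]$ into that many equal parts and using~\eqref{eq:gevrey}, we bound its norm from $|\cdot|_{K,h/2}$ to $|\cdot|_{K,h}$ by $C^ll^{3l/4}$.

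Along a segment in $D$, parametrised by $\tau\in[0,1]$, the system~\eqref{eq:system} reads $\dot\Psi=M(\tau)\Psi$.
Iteration gives
\begin{equation}\label{eq:dyson}
\Psi(1)=\sum_{l\ge0}\int_{0<\tau_1<\dots<\tau_l<1}M(\tau_l)\cdots M(\tau_1)\Psi(0)\,\mathrm d\tau_1\cdots\mathrm d\tau_l ,
\end{equation}
since both the $l$-th term and the $l$-th remainder are $O(C^ll^{3l/4}/l!)$ in every seminorm.
Fix the initial point in $D'$.
The series converges for every end point in $D$, depends holomorphically on it, and agrees with $\Psi$ near the initial point.
Its first component extends $T$, and is a doubled solution by the identity theorem.
This proves the first assertion.

Now let $f$ be a solution.
The vector $\Psi=(\partial_x^\beta\partial_{\bar x}^{\tilde\beta}f)$ satisfies~\eqref{eq:system} with $y=\bar x$.
Each derivative of $\Psi$ in $x$ and $\bar x$ is thus obtained from $\Psi$ by a differential operator along $U$.
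After pairing with a function in $C_c^\infty(U')$, all these derivatives are distributions in $x$ of locally bounded order, the bound being independent of the derivative.
Hence $\Psi$ is a smooth function of $x$ with values in distributions on $U'$, and~\eqref{eq:dyson} holds along segments of the diagonal.
The series starting at $(x_0,\bar x_0)$ defines a section of $\OG$ which restricts to $f$.
It is a doubled solution, and it is unique, because sections are determined by their restrictions.
\end{proof}

\subsection{Smoothness and monodromy at Fuchsian points}

\begin{Proposition}\label{prop:fuchs}
Suppose that a solution $f$ is smooth near a Fuchsian point $(x_0,\sigma_0)$.
Then, near that point, $f$ is the restriction of a doubled solution defined on a full neighbourhood of $(x_0,\bar x_0,\sigma_0)$.
\end{Proposition}

\begin{proof}
Use the coordinates $(u,w,\sigma)$ of the definition, centred at the point, and call $(\tilde u,\tilde w)$ their doubles.
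Choose $\varepsilon_0\le1$, $r_0$ and $U'\ni\sigma_0$ such that the coordinates and generators are defined, and $f$ is smooth, near the closure of $\{|u|<\varepsilon_0,\ |w|<3r_0\}\times U'$.

Covering the closure of $U'$ by finitely many small open sets and gluing, we see from Proposition~\ref{prop:cont} that the doubled solutions defined over all of $U'$ form a locally constant sheaf on
\begin{equation*}
\{0<|u|,|\tilde u|<\varepsilon_0,\quad|w|,|\tilde w|<3r_0\} ,
\end{equation*}
and that $f$ gives a section of it along the diagonal.
Put $u=e^\zeta$ and $\tilde u=e^{\tilde\zeta}$.
We obtain a doubled solution $\hat f$ on the universal cover, which restricts to $f$ on $\tilde\zeta=\bar\zeta$, $\tilde w=\bar w$.
Omitting the other variables, the identity theorem gives
\begin{equation}\label{eq:period}
\hat f(\zeta+2\pi i,\tilde\zeta-2\pi i)=\hat f(\zeta,\tilde\zeta) .
\end{equation}
The main task is to show that the doubled solution
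\begin{equation*}
\Theta(\zeta,\tilde\zeta)=\hat f(\zeta+2\pi i,\tilde\zeta)-\hat f(\zeta,\tilde\zeta)
\end{equation*}
vanishes.

\emph{Growth of doubled solutions.}
Write $\theta=u\partial_u$ and $\tilde\theta=\tilde u\partial_{\tilde u}$.
Take the operator in $\I$ with the symbol $G$ of the definition and multiply it by $u$.
This shows that every doubled solution $T$ satisfies an equation
\begin{equation}\label{eq:fuchs}
\theta^2T=(c+uR_1)\,\theta T+uR_2T .
\end{equation}
Here $c$ is a function, $R_1$ has order $1$ in $w$, and $R_2$ is the sum of an operator of order $2$ in $w$ and one of order $1$ in $\sigma$.
The coefficients are regular at $u=0$ and independent of $\tilde u$.
There is a similar equation in $\tilde u$.

Fix a compact set $K\subseteq U'$ and $h>0$.
For $1\le r\le2$, and for fixed $\zeta$ and $\tilde\zeta$, put
\begin{equation*}
\|T\|_r=\sup_{|w|,|\tilde w|\le rr_0}|T|_{K,(3-r)h} ,\qquad[T]_r=\sum_{j,l\in\{0,1\}}\|\theta^j\tilde\theta^lT\|_r .
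\end{equation*}
By Cauchy's estimates and~\eqref{eq:gevrey}, for $r<r'$ we have
\begin{equation}\label{eq:scale}
\|cT\|_r\le C_0\|T\|_r ,\qquad\|R_jT\|_r\le C_0(r'-r)^{-j}\|T\|_{r'}\quad(j=1,2) .
\end{equation}
Apply Lemma~\ref{lem:estimate} in $\zeta$ to $T$ and $\tilde\theta T$, and then in $\tilde\zeta$ to $T$ and $\theta T$.
We get constants $\varepsilon,\gamma,C$ such that, for $5/4\le r\le2$,
\begin{equation}\label{eq:two-sided}
[T]_{r-1/4}(\zeta',\tilde\zeta')\le Ce^{\gamma(|\zeta-\zeta'|+|\tilde\zeta-\tilde\zeta'|)}\,[T]_r(\zeta,\tilde\zeta)
\end{equation}
whenever all four points lie in $S_\varepsilon=\{\re\zeta\le\log\varepsilon,\ |\im\zeta|\le10\}$.
In particular
\begin{equation}\label{eq:moderate}
\|\hat f\|_{7/4}\le Ce^{\gamma(|\zeta|+|\tilde\zeta|)}\qquad\text{on }S_\varepsilon\times S_\varepsilon .
\end{equation}

\emph{Use of smoothness.}
For $N\ge1$ consider
\begin{equation*}
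\hat f_N=u^N\partial_u^N\hat f=\theta(\theta-1)\cdots(\theta-N+1)\hat f .
\end{equation*}
Let $\chi$ be supported in $K$ with $\|\chi\|_{3h/2}\le1$, let $\ell>0$ be large, and put
\begin{equation*}
D_\ell=\{|\zeta+\ell|,|\tilde\zeta+\ell|<9,\quad|w|,|\tilde w|<7r_0/4\} .
\end{equation*}
By~\eqref{eq:moderate} and Cauchy's estimates, the holomorphic function $\langle\hat f_N,\chi\rangle$ is bounded by $C_Ne^{2\gamma\ell}$ on $D_\ell$.
On the diagonal it equals $u^N\int(\partial_u^Nf)\chi$, which is bounded by $C_Ne^{-N\ell}$ because $f$ is smooth.

The diagonal is a maximal totally real subspace.
By the two-constants theorem, there is $\delta\in(0,1)$ such that every bounded holomorphic function $p$ on $D_\ell$ satisfies
\begin{equation*}
|p|\le\Bigl(\sup_{\text{diagonal}}|p|\Bigr)^{\delta}\Bigl(\sup_{D_\ell}|p|\Bigr)^{1-\delta}
\end{equation*}
for $|\zeta+\ell|,|\tilde\zeta+\ell|\le8$ and $|w|,|\tilde w|\le3r_0/2$.
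The exponent $\delta$ does not depend on $\ell$, since the domains differ by translations along the diagonal.
Taking the supremum over $\chi$, we find
\begin{equation}\label{eq:small}
\|\hat f_N\|_{3/2}\le C_Ne^{(2\gamma-\delta N)\ell}\qquad\text{for }|\zeta+\ell|,|\tilde\zeta+\ell|\le8 .
\end{equation}

\emph{Vanishing of the monodromy.}
Apply Taylor's formula with integral remainder along the circle $|u'|=|u|$, starting and ending at $u$.
The Taylor polynomial reduces to its constant term, so
\begin{equation*}
\Theta=\frac1{(N-1)!}\oint\frac{(u-u')^{N-1}}{u'^N}\,\hat f_N(u',\tilde u)\,\mathrm du' .
\end{equation*}
As $2\pi+1<8$, the bound~\eqref{eq:small} holds for $\Theta$ when $|\zeta+\ell|,|\tilde\zeta+\ell|\le1$, with another constant $C_N$.
By Cauchy's estimates it also holds for $[\Theta]_{3/2}(-\ell,-\ell)$.
At any fixed point of $S_\varepsilon\times S_\varepsilon$, the estimate~\eqref{eq:two-sided} now gives
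\begin{equation*}
\|\Theta\|_{5/4}\le C_N'e^{(4\gamma-\delta N)\ell} .
\end{equation*}
Choose $N>4\gamma/\delta$ and let $\ell\to\infty$.
Every test function $\chi$ is covered by some choice of $K$ and $h$, so $\langle\Theta,\chi\rangle$ vanishes on an open set, and hence everywhere.
Thus $\Theta=0$, and by~\eqref{eq:period} $\hat f$ is single-valued in both $u$ and $\tilde u$.

\emph{Removal of the singularity.}
Fix a test function $\chi$.
By~\eqref{eq:moderate}, for some $q$ the Laurent series of $(u\tilde u)^q\langle\hat f,\chi\rangle$ in $u$ and $\tilde u$ has no negative powers.
On the diagonal this function is $|u|^{2q}$ times a smooth function, so its Taylor series there is divisible by $(u\bar u)^q$.
The Laurent coefficients of $\langle\hat f,\chi\rangle$ with a negative exponent therefore vanish for $\tilde w=\bar w$, and hence identically.
Cauchy's formula in $u$ and $\tilde u$ gives the required extension of $\hat f$.
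It restricts to $f$ by continuity, and solves the equations by the identity theorem.
\end{proof}

\subsection{The global statement}

\begin{Theorem}\label{thm:liouville}
Let $f$ be a solution of a heat system such that $x^j\partial_jf=m_1f$ and $\bar x^j\bar\partial_jf=m_2f$ for some $m_1,m_2\in\Cx$.
Suppose that the fibre $Z$ of $\mathcal Z$ over $\sigma_0$ is a proper algebraic subset of $\Cx^n$, and that each of its components of codimension $1$ contains a Fuchsian point near which $f$ is smooth.

Then, near $(\Cx^n\setminus Z)\times\{\sigma_0\}$, $f$ is a polynomial in $(x,\bar x)$ of bi-degree $(m_1,m_2)$, whose coefficients are ultradistributions in $\sigma$.
In particular it vanishes there unless $m_1$ and $m_2$ are non-negative integers.
\end{Theorem}

\begin{proof}
Let $\Omega=\Cx^n\setminus Z$, write $\Omega^*$ for its image under complex conjugation, and identify $\pi_1(\Omega\times\Omega^*)$ with $\Pi\times\Pi$, where $\Pi=\pi_1(\Omega)$.
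By Proposition~\ref{prop:cont}, the doubled solutions form a locally constant sub-sheaf of $\OG_{\sigma_0}$ on $\Omega\times\Omega^*$, and $f$ defines a section of it along the diagonal.
The stabiliser of its germ at a base point thus contains the diagonal subgroup of $\Pi\times\Pi$.
It follows that the elements $\pi\in\Pi$ for which $(\pi,1)$ fixes the germ form a normal subgroup.

By Proposition~\ref{prop:fuchs}, this subgroup contains a meridian of each component of $Z$ of codimension $1$.
These meridians normally generate $\Pi$, because $\Cx^n$ is simply connected.
Hence the stabiliser is all of $\Pi\times\Pi$, and $f$ extends to a section $\hat f$ of $\OG_{\sigma_0}$ on $\Omega\times\Omega^*$.

Each component of codimension $1$ of the complement of $\Omega\times\Omega^*$ contains a point $(x_0,\bar x_0)$ to which Proposition~\ref{prop:fuchs} applies.
By Lemma~\ref{lem:hartogs}, $\hat f$ extends to $\Cx^n\times\Cx^n$.
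It satisfies the two Euler equations, so its Taylor series at the origin contains only monomials of bi-degree $(m_1,m_2)$.
The identity theorem completes the proof.
\end{proof}

\section{Classification of the smooth states in rank 2}\label{sec:rank2}

We now return to the moduli space.
All our statements are local on $\Teich$, so we work over a small ball $U$.

\subsection{The wobbly divisor is Fuchsian}

For a holomorphic tangent vector $v$ to $U$ at $\sigma$, let $H_v(\xi)=G(v)(\xi,\xi)$, a function on $T^*\M_\sigma$.
By~\eqref{eq:G}, the common zeros of these functions are the Higgs fields with $\tr\Phi^2=0$, that is, the nilpotent ones.
The wobbly divisors together form an analytic subset $\W\subseteq\M\times U$, being the image of the projectivised zero locus under a proper map.
Let $\vartheta=\xi_j\,\mathrm dx^j$ be the Liouville form of $T^*\M_\sigma$.

\begin{Lemma}\label{lem:radial}
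For each non-zero nilpotent $(E,\Phi)\in T^*\M_\sigma$ there is a vector $v$ such that $\mathrm dH_v=\vartheta$ at $(E,\Phi)$.
\end{Lemma}

\begin{proof}
Let $E_1\subseteq E$ be the line sub-bundle defined by the kernel of $\Phi$.
Choose a smooth splitting $E=E_1\oplus E/E_1$ which is holomorphic near the finitely many zeros of $\Phi$.
Both $\Phi$ and the off-diagonal part $\beta$ of $\bar\partial_E$ take values in the line bundle $\Hom(E/E_1,E_1)$, and $\beta$ vanishes near the zeros of $\Phi$.
Hence $\beta=\mu\Phi$ for a smooth Beltrami differential $\mu$.
The endomorphism $\Xi=\operatorname{diag}(-\frac12,\frac12)$ satisfies
\begin{equation*}
\bar\partial_E\Xi=\mu\Phi ,\qquad[\Phi,\Xi]=\Phi .
\end{equation*}

We identify forms on $\Sigma$ with their coefficients in a local coordinate.
A tangent vector to $T^*\M_\sigma$ is represented by variations $\dot A$ of $\bar\partial_E$ and $\dot\Phi$ of $\Phi$ with $\bar\partial_E\dot\Phi+[\dot A,\Phi]=0$.
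On it, $\vartheta$ is a fixed non-zero multiple of $\int\tr(\Phi\dot A)$, see~\cite{Hit87}.
Half the variation of $\int\mu\tr\Phi^2$ is
\begin{equation*}
\int\tr(\mu\Phi\,\dot\Phi)=-\int\tr(\Xi\,\bar\partial_E\dot\Phi)=\int\tr\bigl(\Xi\,[\dot A,\Phi]\bigr)=\int\tr(\Phi\dot A) .
\end{equation*}
A multiple of the class of $\mu$ is therefore the required vector.
\end{proof}

\begin{Proposition}\label{prop:generic}
For $\sigma_0$ outside a set of measure zero, the following holds at a dense set of points of $\W_{\sigma_0}$.
There are fibred coordinates $(u,w,\sigma)$ with $\W=\{u=0\}$, and a holomorphic linear combination $G$ of the $G_i$ such that $G^{uu}=u$ and $u$ divides each $G^{uw^j}$.
\end{Proposition}

\begin{proof}
Consider the triples $(\sigma,\xi,v)$ with $\xi\in T^*\M_\sigma$ non-zero and nilpotent and $\mathrm dH_v=\vartheta$ at $\xi$.
They form a complex space, which maps onto $\W$ by Lemma~\ref{lem:radial}.
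Stratify it by manifolds on which this map has constant rank.
We see that $\W$ is a countable union of submanifolds $S$, over each of which $(\xi,v)$ can be chosen holomorphically.
The singular locus of $\W$ is a countable union of submanifolds of codimension at least $2$ in $\M\times U$.

By Sard's theorem, for almost every $\sigma_0$ the fibre $\M_{\sigma_0}$ is transverse to all these submanifolds.
Those of codimension at least $2$ then meet it in codimension at least $2$.
So, at a dense set of points of $\W_{\sigma_0}$, the set $\W$ is a smooth hypersurface transverse to the fibre, and coincides locally with one of the $S$.
Near such a point choose fibred coordinates with $\W=\{u=0\}$.

Let $\tau$ be tangent to $\W_\sigma$ at a nearby point, and let $v$ be the vector chosen at that point.
Since $H_v$ vanishes along the section $\xi$, we have
\begin{equation*}
\xi(\tau)=\vartheta(\xi_*\tau)=\mathrm dH_v(\xi_*\tau)=0 .
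\end{equation*}
Thus $\xi=c\,\mathrm du$ for a unit $c$.
Replacing $(\xi,v)$ by $(\xi/c,cv)$, we may assume that $\xi=\mathrm du$.
Extend $v=v(w,\sigma)$ independently of $u$.
The equation $\mathrm dH_v=\vartheta$ at $\mathrm du$ implies that, on $u=0$,
\begin{equation*}
G(v)(\mathrm du,\cdot\,)=0\qquad\text{and}\qquad\partial_uG(v)^{uu}=1 .
\end{equation*}
It remains to divide $G(v)$ by the unit $G(v)^{uu}/u$.
\end{proof}

\subsection{Linear coordinates from extensions}

We use the classical parametrisation of bundles by extensions, see for example~\cite{Ber92}.
Fix a line bundle $\N$ of degree $-q$ on the universal curve, with $q$ large.
The extensions
\begin{equation*}
0\to\N\to E\to\Lambda\N^{-1}\to0
\end{equation*}
are classified by $H^1(\N^2\Lambda^{-1})$, which has dimension $n=2q+d+g-1$.
These spaces form a vector bundle over $U$, which we identify with $\Cx^n\times U$.
Let $\A$ be the open set on which $E$ is stable, and $\pi\colon\A\to\M\times U$ the classifying map.
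It is algebraic on each fibre and invariant under rescaling of $x\in\Cx^n$.

\begin{Lemma}\label{lem:ext}
The complement of each fibre $\A_\sigma$ in $\Cx^n$ has codimension at least $2$, and $\pi$ is a surjective submersion with connected fibres.
Moreover, $\pi^*\Lq$ has a holomorphic frame $e$ on $\A$ such that $e(cx,\sigma)=c^{-\nu}e(x,\sigma)$ for an integer $\nu>0$.
\end{Lemma}

\begin{proof}
A line sub-bundle of $E$ of degree at least $d/2$ maps non-trivially to $\Lambda\N^{-1}$.
It is then $\Lambda\N^{-1}(-D)$ for an effective divisor $D$ of degree at most $q$.
The extension class lies in the kernel of $H^1(\N^2\Lambda^{-1})\to H^1(\N^2\Lambda^{-1}(D))$, which has dimension at most $q$.
The non-stable classes thus have dimension at most $2q$, and codimension at least $d+g-1\ge2$.

For large $q$, the bundle $E\otimes\N^{-1}$ is globally generated for every stable $E$.
The nowhere vanishing maps $\N\to E$ then form a non-empty Zariski open subset of a vector space, which maps onto the fibre of $\pi$ over $E$.
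The kernel of the transposed differential of $\pi$ consists of the Higgs fields $\Phi$ preserving $\N$.
If $\Phi$ acts on $\N$ by the $1$-form $\phi$, then $\Phi-\phi$ induces a map $\Lambda\N^{-1}\to E\otimes K_\sigma$.
For large $q$ this vanishes by stability, and so $\Phi=0$, being traceless.

Let $\mathcal E$ be the universal extension.
The bundle $\End_0\mathcal E$ has a filtration with quotients $\N^2\Lambda^{-1}$, $\mathcal O$ and $\N^{-2}\Lambda$, which do not depend on $x$.
This trivialises its determinant of cohomology, and hence $\pi^*\mathcal K^{-1}$.
The trivialisation is homogeneous, because the isomorphism $E_x\cong E_{cx}$ acts on the quotients by powers of $c$.
By means of the section $\kappa$ from the proof of Proposition~\ref{prop:hol}, we get a homogeneous holomorphic frame of $\pi^*\Lq^\lambda$.
Since $\A$ is simply connected, it has a $\lambda$-th root $e$, which is homogeneous of some integer degree $-\nu$.

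If $s$ is a holomorphic section of $\Lq^j$ on $\M_\sigma$, then $\pi^*s/e^j$ extends to $\Cx^n$ by Hartogs' theorem, as a homogeneous polynomial of degree $j\nu$.
These polynomials are not all constant, since $\Lq$ is ample.
Therefore $\nu>0$.
\end{proof}

Given a state $\psi$, we use this frame to define a distribution on all of $\A$ by
\begin{equation*}
f=|e|^{-2\tilde a}\,\pi^*\psi/e^k .
\end{equation*}
It is homogeneous of bi-degree $(\nu a,\nu\tilde a)$.

Locally, choose fibred coordinates $(x',x'',\sigma)$ on $\A$ in which $\pi$ forgets $x''$, and write the pull-back of a local frame of $\Lq$ as $ze$.
Then $z^{-a}\bar z^{-\tilde a}f$ is independent of $x''$ and solves~\eqref{eq:KZB}.
Hence $f$ is annihilated by the heat operators
\begin{equation}\label{eq:generators}
z^a\circ(Q_i-2t\alpha_i)\circ z^{-a} ,\qquad z^a\circ\partial_{x''^j}\circ z^{-a} ,\qquad z^a\circ\partial_{x''^j}^2\circ z^{-a} .
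\end{equation}
The left ideal $\I$ which they generate is independent of the choices.
Indeed, $Q_i$ represents a globally defined operator, and two lifts of it to $\A$ differ by an element of the left ideal generated by the vertical derivatives.
The anti-holomorphic equations give in the same way an ideal $\I'$ annihilating $\bar f$, whose generators have the same symbols.

The common zeros of these symbols are the pull-backs of the nilpotent Higgs fields.
So $f$ solves a heat system, in which $\mathcal Z$ is the union of $\pi^{-1}(\W)$ and the complement of $\A$.
Every fibre of $\mathcal Z$ is a proper algebraic subset of $\Cx^n$.
By Lemma~\ref{lem:ext}, its components of codimension $1$ are the closures of the sets $\pi^{-1}(\W')$, where $\W'$ runs over the components of $\W_\sigma$.
All points of $\A$ lying over those of Proposition~\ref{prop:generic} are Fuchsian.

\subsection{Proofs of the main results}

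\begin{proof}[Proof of Theorem~\ref{thm:fact}]
The pairing is injective by the identity theorem, and is compatible with the connections by~\eqref{eq:Leibniz}.

Let $\psi$ be a smooth state, and let $\sigma_0$ be as in Proposition~\ref{prop:generic}.
Theorem~\ref{thm:liouville} applies to $f$.
The coefficients of the resulting polynomial are linear combinations of the values of $f$ at finitely many points $x$, so they are smooth near $\sigma_0$.
Hence $f(\cdot,\sigma_0)$ is a polynomial of bi-degree $(\nu a,\nu\tilde a)$ on a dense subset of $\A_{\sigma_0}$, and so on all of it.
Such $\sigma_0$ are dense and these polynomials form a finite-dimensional space, so by continuity the same is true for every $\sigma\in U$.

Suppose that $f(\cdot,\sigma)\ne0$.
Write it as $\sum_lp_l\,\overline{p_l'}$, where the $p_l$ are linearly independent holomorphic polynomials of degree $\nu a$, and the $p_l'$ are linearly independent of degree $\nu\tilde a$.
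The first-order operators in~\eqref{eq:generators} annihilate the sum, and hence each $p_l$.
Locally, $p_l$ is therefore a unit times the pull-back of a holomorphic function on $\M_\sigma$.
As the fibres of $\pi$ are connected, the divisor of $p_l$ is the pull-back of an effective algebraic divisor on $\M_\sigma$.

Since $\Lq$ generates the Picard group, this is the divisor of a section $s_l$ of $\Lq^j$ for some $j\ge0$.
The polynomials $p_l$ and $\pi^*s_l/e^j$ have the same divisor outside a set of codimension at least $2$, so they agree after rescaling $s_l$.
Comparing degrees gives $a=j$.
In the same way $\tilde a$ is a non-negative integer, and $p_l'=\pi^*s_l'/e^{\tilde a}$ for holomorphic sections $s_l'$ of $\Lq^{\tilde a}$.
This says exactly that $\psi(\cdot,\sigma)=\sum_l\langle s_l,s_l'\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Suppose that $\psi$ vanishes on $D\times U'$, and let $\sigma\in U'$.
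The regular points over $\sigma$ form a connected set, which meets $\pi^{-1}(D\times U')$.
By Proposition~\ref{prop:cont}, $f$ defines a section of a locally constant sheaf on this set.
The section vanishes at one point, and hence everywhere.
Thus $\psi$ vanishes on the complement of $\W$ in $\M\times U'$.
As $\W$ has measure zero, this proves the first assertion.

Now let $\sigma$ be as in Proposition~\ref{prop:generic}, and suppose that the singular support of $\psi$ contains no component of $\W_\sigma$.
Each component then contains a point as in that proposition near which $\psi$ is smooth, so Theorem~\ref{thm:liouville} applies.
Since $\re(\nu a+\nu\tilde a)=-\nu\lambda<0$, the state vanishes near some point of $\M\times\{\sigma\}$.
By the first assertion it vanishes over a neighbourhood of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
Give the sections of $\Lq^k$ the $L^2$ product defined by the measure $e^{2F}\omega^{3g-3}$.
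We have
\begin{equation*}
b(V)=e^{-2F}\,\nabla_j\circ e^{2F}G(V)^{jl}\nabla_l-2\lambda V'[F] ,
\end{equation*}
so for real $V$ the operator $\bar b(V)$ is the formal adjoint of $b(V)$.
It follows from~\eqref{eq:HW} that $\HW$ preserves this product at unitary levels.

Let $A\neq0$ be a parallel family with smooth kernel over the ball $U$.
Then so is $B=AA^*$.
The derivative of $B$ along $U$ is its commutator with a differential operator, so all the traces $\tr B^j$ are constant.
The non-zero eigenvalues of $B$ and their multiplicities are therefore constant too.
The eigenspaces of the largest one form a smooth bundle of finite positive rank, which consists of smooth sections and is preserved by $\HW$.
This bundle is projectively flat, so it contains a non-zero smooth state, contradicting Theorem~\ref{thm:none}.
\end{proof}

\appendix
\section{An estimate for Fuchsian equations}

We prove the estimate used in Proposition~\ref{prop:fuchs}, keeping its notation.
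The method is that of weighted norms in a scale of spaces, familiar from the abstract Cauchy-Kovalevskaya theorem~\cite{Nir72}.
It applies on the unbounded strip $S_\varepsilon$ because $|u|^{1/2}$ is integrable along it.

\begin{Lemma}\label{lem:estimate}
Assume~\eqref{eq:scale}.
There are $\varepsilon,\gamma,C>0$ with the following property.
If $T$ solves~\eqref{eq:fuchs} and is holomorphic near $S_\varepsilon$ for the seminorm $\|\cdot\|_2$, then for all $\zeta,\zeta'\in S_\varepsilon$ and $9/8\le r_1\le2$ one has
\begin{equation*}
\|T(\zeta')\|_{r_1-1/8}+\|\theta T(\zeta')\|_{r_1-1/8}\le Ce^{\gamma|\zeta-\zeta'|}\bigl(\|T(\zeta)\|_{r_1}+\|\theta T(\zeta)\|_{r_1}\bigr) .
\end{equation*}
\end{Lemma}

\begin{proof}
Call $I$ the quantity in brackets on the right.
Parametrise the segment from $\zeta$ to $\zeta'$ by arc length $\tau$, and put $\varpi(\tau)=\int_0^\tau|u|^{1/2}\,\mathrm d\tau'$.
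Then $\varpi\le40\sqrt\varepsilon$: either the segment has length at most $40$, or $\re\zeta$ varies along it with speed at least $1/2$.
Let $\gamma=C_0+1$ and
\begin{equation*}
X(\tau,r)=e^{-\gamma\tau}|u|^{1/2}\|T\|_r ,\qquad Y(\tau,r)=e^{-\gamma\tau}\|\theta T\|_r .
\end{equation*}
Integrate $\theta T$ to recover $T$, and solve~\eqref{eq:fuchs} for $\theta T$ with the integrating factor $\exp\int c\,\mathrm d\zeta$.
Between times $\tau'<\tau$ this factor has norm at most $e^{C_0(\tau-\tau')}$, while $|u|^{1/2}$ changes by a factor of at most $e^{(\tau-\tau')/2}$.
Since $|u|\le1$, we obtain
\begin{align*}
X(\tau,r)&\le I+\int_0^\tau Y(\tau',r)\,\mathrm d\varpi(\tau') ,\\
Y(\tau,r)&\le I+C_0\int_0^\tau\Bigl(\frac{Y(\tau',r')}{r'-r}+\frac{X(\tau',r')}{(r'-r)^2}\Bigr)\mathrm d\varpi(\tau') ,
\end{align*}
for $1\le r<r_1$ and any choice of $r'=r'(\tau')\in(r,r_1]$.

Put $L=1+11C_0$ and $\rho(\tau,r)=r_1-r-L\varpi(\tau)\le1$.
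Define
\begin{equation*}
M=\sup\rho^2X+\sup\rho^3Y ,
\end{equation*}
where the suprema are over $r\ge1$ and $\rho>0$.
This is finite, because the segment is compact.
Choose $r'=r+\rho(\tau',r)/2$, so that $\rho(\tau',r')=r'-r=\rho(\tau',r)/2$.
The two inequalities give
\begin{equation*}
X\le I+\frac{M}{2L\rho^2} ,\qquad Y\le I+\frac{16C_0M}{3L\rho^3} .
\end{equation*}
Hence $M\le2I+M/2$, that is, $M\le4I$.

Finally choose $\varepsilon<\varepsilon_0$ with $40L\sqrt\varepsilon\le1/16$.
For $r=r_1-1/8$ we have $\rho\ge1/16$ along the whole segment, and so $\|\theta T\|_r\le4\cdot16^3\,Ie^{\gamma\tau}$.
One more integration gives the bound on $\|T\|_r$.
\end{proof}

\begin{thebibliography}{ADPW91}
\bibitem[And12]{And12} J.~E. Andersen, \emph{Hitchin's connection, Toeplitz operators, and symmetry invariant deformation quantization}, Quantum Topol. 3 (2012).
\bibitem[AG14]{AG14} J.~E. Andersen and N.~L. Gammelgaard, \emph{The Hitchin-Witten connection and complex quantum Chern-Simons theory}, arXiv:1409.1035.
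\bibitem[AM19]{AM19} J.~E. Andersen and A.~Malus\`a, \emph{Asymptotic properties of the Hitchin-Witten connection}, Lett. Math. Phys. 109 (2019); arXiv:1805.04868.
\bibitem[AMR]{AMR} J.~E. Andersen, A.~Malus\`a and G.~Rembado, \emph{Genus-one complex quantum Chern-Simons theory}, arXiv:2012.15630.
\bibitem[AMa16]{AMa16} J.~E. Andersen and S.~Marzioni, \emph{The genus one complex quantum Chern-Simons representation of the mapping class group}, arXiv:1608.06872.
\bibitem[ADPW91]{ADPW91} S.~Axelrod, S.~Della Pietra and E.~Witten, \emph{Geometric quantization of Chern-Simons gauge theory}, J. Differential Geom. 33 (1991).
\bibitem[BG73]{BG73} M.~S. Baouendi and C.~Goulaouic, \emph{Cauchy problems with characteristic initial hypersurface}, Comm. Pure Appl. Math. 26 (1973).
\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.
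\bibitem[Ber92]{Ber92} A.~Bertram, \emph{Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. 35 (1992).
\bibitem[DN89]{DN89} J.-M. Dr\'ezet and M.~S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. 97 (1989).
\bibitem[EFK]{EFK} P.~Etingof, E.~Frenkel and D.~Kazhdan, \emph{An analytic version of the Langlands correspondence for complex curves}, arXiv:1908.09677.
\bibitem[GT24]{GT24} D.~Gaiotto and J.~Teschner, \emph{Quantum analytic Langlands correspondence}, arXiv:2402.00494.
\bibitem[GZ21]{GZ21} J.~Galkowski and M.~Zworski, \emph{Analytic hypoellipticity of Keldysh operators}, Proc. London Math. Soc. 123 (2021).
\bibitem[Hit87]{Hit87} N.~J. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987).
\bibitem[Hit90]{Hit90} N.~J. Hitchin, \emph{Flat connections and geometric quantization}, Comm. Math. Phys. 131 (1990).
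\bibitem[Kom73]{Kom73} H.~Komatsu, \emph{Ultradistributions, I. Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA 20 (1973).
\bibitem[Lau88]{Lau88} G.~Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).
\bibitem[Nir72]{Nir72} L.~Nirenberg, \emph{An abstract form of the nonlinear Cauchy-Kowalewski theorem}, J. Differential Geom. 6 (1972).
\bibitem[PP]{PP} S.~Pal and C.~Pauly, \emph{The wobbly divisors of the moduli space of rank-2 vector bundles}, arXiv:1803.11315.
\bibitem[Tah79]{Tah79} H.~Tahara, \emph{Fuchsian type equations and Fuchsian hyperbolic equations}, Japan. J. Math. 5 (1979).
\bibitem[Tes10]{Tes10} J.~Teschner, \emph{Quantization of the Hitchin moduli spaces, Liouville theory, and the geometric Langlands correspondence I}, arXiv:1005.2846.
\bibitem[Tes17]{Tes17} J.~Teschner, \emph{Quantisation conditions of the quantum Hitchin system and the real geometric Langlands correspondence}, arXiv:1707.07873.
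\bibitem[Wit91]{Wit91} E.~Witten, \emph{Quantization of Chern-Simons gauge theory with complex gauge group}, Comm. Math. Phys. 137 (1991).
\bibitem[Wit92]{Wit92} E.~Witten, \emph{On holomorphic factorization of WZW and coset models}, Comm. Math. Phys. 144 (1992).
\bibitem[Zui]{Zui} C.~Zuily, \emph{Real analyticity of radiation patterns of resonant states on asymptotically hyperbolic manifolds}, arXiv:1611.10250.
\end{thebibliography}

\end{document}
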